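\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\Rad}{\mathrm{Rad}}
\DeclareMathOperator{\artanh}{artanh}

\title{Phase ordering of Ising dynamics from an arbitrarily weak bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

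\begin{document}
\maketitle

\begin{abstract}
Ising Glauber dynamics on $\Z^d$, started from i.i.d.\ spins that are $+1$ with probability $p>\frac12$, is expected to converge to the plus phase whenever $\beta>\beta_c$. At positive temperature, the known results need $p$ to be large. We prove this convergence for every $p>\frac12$, in all sufficiently high dimensions, in a window of temperatures below the critical one whose relative width depends only on $p$. The same holds for sufficiently spread-out models in every $d\ge2$. The initial law does not stochastically dominate the plus phase. We show that its evolution does, after a bounded time, by reversing time and applying the Lov\'asz local lemma.

We also prove that for all $d\ge2$, all $\beta>\beta_c$ and all $p>\frac12$, the magnetization is not integrable in time. The full conjecture remains open.
\end{abstract}

\section{Introduction}

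The Ising model on a finite graph $G=(V,E)$, at inverse temperature $\beta\ge0$ and external field $h$, is the probability measure on $\{-1,+1\}^V$ given by
\begin{equation}
\pi_{\beta,h}(\sigma)\propto\exp\Big(\beta\sum_{\{v,w\}\in E}\sigma_v\sigma_w+hM(\sigma)\Big),\qquad M(\sigma)=\sum_v\sigma_v\,.
\end{equation}
We write $\pi_\beta$ when $h=0$, and $S_v(\sigma)=\sum_{w\sim v}\sigma_w$. In the Glauber dynamics $(X_t)_{t\ge0}$, every vertex has a rate-one Poisson clock. If the clock at $v$ rings at time $t$, then
\begin{equation}\label{eq:update}
X_t(v)=\pm1\qquad\text{with probability}\qquad \tfrac12\big(1\pm\tanh(\beta S_v(X_{t^-}))\big).
\end{equation}
The dynamics always runs at zero field, and it is reversible with respect to $\pi_\beta$. We denote its generator by $\cL$ and its semigroup by $P_t$. The same rule defines a Markov process on $\Z^d$. For $d\ge2$ and $\beta>\beta_c(d)$, this process has two distinct pure phases $\pi^+$ and $\pi^-$ among its invariant measures.

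The phase ordering problem asks which phase is selected after a quench from a disordered state; see~\cite{Bray} for the physics. Let $\bigotimes\Rad(p)$ be the law of i.i.d.\ spins that are $+1$ with probability $p$. The rule~\eqref{eq:update} treats the two signs alike, so only the initial bias can break the symmetry. It is expected that any bias is enough: for all $p>\frac12$, the dynamics started from $\bigotimes\Rad(p)$ should converge to $\pi^+$. A version of this question appears in~\cite[Chapter IV, Open Problem 7]{Liggett}.

At positive temperature, the existing results on $\Z^d$ need a strong bias. If $2p-1\ge\tanh(2d\beta)$, the initial law dominates $\pi^+$, and convergence follows from monotonicity. Gheissari and Sly~\cite{GS} proved that on $\Z^2$ a single $p_0<1$ works for all $\beta>\beta_c$. This extended a zero-temperature theorem of Fontes, Schonmann and Sidoravicius~\cite{FSS}.

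Weak biases have been reached in two other settings. At zero temperature, Morris~\cite{Morris} showed that the threshold on $\Z^d$ tends to $\frac12$ as $d\to\infty$. At positive temperature, phase ordering has been proved on trees~\cite{CM} and on random regular graphs~\cite{GSS,LiSly,PS}, in some regimes with a bias that vanishes as the degree grows. Those graphs are expanding, so droplets of the wrong phase cost an amount proportional to their volume. We know of no result on $\Z^d$ with $\beta_c<\beta<\infty$ and $p$ close to $\frac12$. This paper gives one.

\subsection{Main results}

Let $m_*(b)$ be the largest solution of $m=\tanh(bm)$, the Curie--Weiss magnetization. It is zero for $b\le1$ and tends to zero as $b\downarrow1$. Write $\P_{x_0}$ for the law of the dynamics started from $x_0$, and $\P_+$ for the all-plus start. In infinite volume, let
\[
s(t)=\E_+[X_t(0)]-\pi^+(\sigma_0)\,,
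\]
which decreases to $0$ as $t\to\infty$ at every $\beta$. On the torus $\T_n^d=(\Z/n\Z)^d$, the plus phase is $\pi^+_{\T}=\pi_\beta(\,\cdot\mid M\ge0)$.

\begin{thm}\label{thm:main}
Fix any $p\in(\frac12,1)$, and any $b$ with
\[
1<b<\frac{\artanh(2p-1)}{2p-1}\,.
\]
There exist $d_0$ and $T$ such that the following holds for all $d\ge d_0$, all $\beta_c(d)<\beta\le\frac b{2d}$ and all $t\ge T$. The expectations are over $x_0\sim\bigotimes\Rad(p)$.

\smallskip\noindent\textbf{Infinite volume.} For every finite $\Lambda\subset\Z^d$,
\begin{equation}\label{eq:infinite}
\E\,\big\|\P_{x_0}(X_t(\Lambda)\in\cdot)-\pi^+(\sigma(\Lambda)\in\cdot)\big\|_{\tv}\le|\Lambda|\,s(t)\,.
\end{equation}
In particular, the law of $X_t$ converges to $\pi^+$.

\smallskip\noindent\textbf{Finite volume.} There are $C,c>0$, independent of $n$ and $t$, such that on $\T_n^d$,
\begin{equation}\label{eq:finite}
\E\,\big\|\P_{x_0}(X_t\in\cdot)-\pi^+_\T\big\|_{\tv}\le 2n^d\,\big\|\P_+(X_t\in\cdot)-\pi^+_\T\big\|_{\tv}+C(1+t)e^{-cn^{d-1}}.
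\end{equation}
\end{thm}

Since $2d\beta_c(d)\to1$ and $\artanh(m)/m\ge1+m^2/3$, the window of temperatures is non-empty for large $d$, and its relative width does not shrink with $d$. Inside it, the weakly biased start is as good as the all-plus start: any convergence rate for the latter, such as those of~\cite{GSin}, carries over.

\begin{remark}\label{rem:sandwich}
The initial law in Theorem~\ref{thm:main} does not dominate $\pi^+$ when $p\le0.73$. To see this, reveal the spins of a box $\Lambda$ under $\pi^+$ in lexicographic order. An interior vertex has $d$ earlier neighbors. Given that all earlier spins are plus, Griffiths' inequality shows that it is plus with probability at least $\frac12(1+\tanh(d\beta))$. As $\beta_c\ge\frac1{2d}$, this is at least $\frac12(1+\tanh\frac12)>0.731$. So a large box is exponentially more likely to be all plus under $\pi^+$ than under $\bigotimes\Rad(p)$.
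\end{remark}

What the proof uses is large degree, not high dimension. It also allows the initial state to be a Gibbs measure at a higher temperature. Given a finite symmetric generating set $\mathcal N\subset\Z^d\setminus\{0\}$, join $v$ to $w$ when $v-w\in\mathcal N$. We call the resulting graph a \emph{lattice of degree} $\Delta=|\mathcal N|$. The condition on the parameters is
\begin{equation}\label{eq:condition}
0\le\beta'\le\beta\le\frac b\Delta\,,\qquad h\ge(\beta-\beta')\,\Delta\,m_*(b)+\epsilon\,.
\end{equation}

\begin{thm}\label{thm:gibbs}
Fix $b,\epsilon>0$. There exist $\Delta_0$ and $T$ such that, on any lattice of degree $\Delta\ge\Delta_0$ in any dimension, the following holds under~\eqref{eq:condition}. The dynamics at inverse temperature $\beta$, started from $x_0\sim\pi_{\beta',h}$, satisfies~\eqref{eq:infinite} for all $t\ge T$.
\end{thm}

Given any $h>0$, one can choose $b>1$ with $bm_*(b)<h$. Theorem~\ref{thm:gibbs} then covers a quench from every higher temperature in the field $h$, however weak it is; compare~\cite[Theorem 2]{GS}, which needs a large field. The theorem applies, for instance, in any fixed $d\ge2$ with $\mathcal N=\{v:0<\|v\|_\infty\le R\}$ and $R$ large. For both families of lattices one has $\Delta\beta_c\to1$. This follows from the standard bounds $\Delta\beta_c\ge1$ and $\tanh\beta_c\le p_c^{\rm bond}$, together with~\cite{Kesten,Penrose}.

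Both theorems come from an exact stochastic domination in finite volume.

\begin{thm}\label{thm:domination}
Fix $b,\epsilon>0$. There exist $\Delta_0$ and $T$, and for each $\Delta\ge\Delta_0$ a number $h_*>0$, with the following property. On every finite vertex-transitive graph of degree $\Delta$, under~\eqref{eq:condition}, the dynamics at inverse temperature $\beta$ satisfies
\[
\pi_{\beta',h}P_T\succeq\pi_{\beta,h_*}\,.
\]
\end{thm}

Neither $T$ nor $h_*$ depends on the number of vertices.

\begin{remark}
The condition on $b$ in Theorem~\ref{thm:main} says that $2p-1>m_*(b)$. So the bias may be arbitrarily weak, but the temperature must be close enough to critical that the mean-field spontaneous magnetization is smaller still. We do not treat a weak bias that has to grow in order to reach equilibrium, and we do not prove the conjecture on any fixed lattice at a fixed temperature.
\end{remark}

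Our last result holds in the full range of the conjecture, including on $\Z^2$, with a much weaker conclusion. Let $m_p(t)\ge0$ be the mean of $X_t(0)$ for the nearest-neighbor dynamics on $\Z^d$ started from $\bigotimes\Rad(p)$, where $p\ge\frac12$.

\begin{thm}\label{thm:memory}
For all $d\ge2$, all $\beta>\beta_c(d)$ and all $p>\frac12$, we have $\int_0^\infty m_p(t)\,dt=\infty$.
\end{thm}

Thus no bias is forgotten at an exponential rate, or even at the rate $t^{-1-\delta}$.

\subsection{Proof sketch}

Take $\beta'=0$. The density $\phi$ of the initial law with respect to $\pi_\beta$ is proportional to $\exp(hM-\beta\sum\sigma_v\sigma_w)$. Raising the spin at $v$ increases it exactly when $\beta S_v<h$. If this always held, the FKG inequality would give domination at time zero. It fails where the neighbors of $v$ are mostly plus, and by Remark~\ref{rem:sandwich} such configurations cannot be ignored.

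By reversibility, the density at time $T$ is $P_T\phi$. It is computed by running the dynamics from an arbitrary configuration and evaluating $\phi$ at the end. Now the dynamics helps. Even from the all-plus start, the local averages $S_v/\Delta$ fall to about $m_*(b)$ in bounded time, and there $\phi$ is increasing. So we expect $P_T\phi$ to be increasing \emph{everywhere}.

The difficulty is that $\phi$ is exponential in the volume. Rare vertices with a large local average occur somewhere, and one has to work under the law of the trajectory tilted by $\phi$. We deal with this in three steps.
\begin{enumerate}
\item We replace the initial law by a stochastically smaller one. Its density is the probability that no vertex raises a certain rare \emph{flag}. The tilt then becomes a conditioning on the absence of rare events.
\item We realize the dynamics so that an update reads only $O(1)$ of the $\Delta$ neighbors. Each flag then depends on the randomness at about $\Delta$ vertices, and the local lemma controls the conditioning uniformly in the volume.
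\item We raise one spin of the starting configuration. This removes a flag with probability polynomially small in $\Delta$, but creates one only with probability $e^{-\Omega(\sqrt\Delta)}$.
\end{enumerate}

Several ingredients have earlier sources. Increasing densities are central to the censoring inequality of Peres and Winkler~\cite{PW}, who show that the dynamics preserves them; here the dynamics creates one. Update rules that read few neighbors are used in information percolation~\cite{LubSly}. The bound we use for the conditioned measure is the form of the local lemma in~\cite{HSS}. Theorem~\ref{thm:memory} rests on comparing a derivative in $t$ with a derivative in $p$, in the spirit of~\cite{AG}.

\section{A grand coupling with sparse dependencies}

In this section and the next, $G$ is a finite vertex-transitive graph of degree $\Delta$, and $\beta\le b/\Delta$. Let $N(v)$ be the set of neighbors of $v$, and let $N[v]=N(v)\cup\{v\}$. We write $\sigma^{x,\pm}$ for $\sigma$ with the spin at $x$ set to $\pm1$.

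\subsection{The update rule}

\begin{definition}\label{def:coupling}
Attach to each ring of the clock at $v$ an independent sequence of i.i.d.\ \emph{trials} $(s_i,A_i)_{i\ge1}$. The sign $s_i$ is uniform in $\{-1,+1\}$. Independently, the set $A_i\subset N(v)$ contains each neighbor independently with probability $1-e^{-2\beta}$. Trial $i$ \emph{succeeds} if all current spins in $A_i$ equal $s_i$. The new spin at $v$ is the sign of the first successful trial.

The \emph{read set} of the ring is $R=\bigcup_{i<J}A_i$, where $J$ is the first index with $A_J=\emptyset$.
\end{definition}

\begin{observation}\label{obs:rule}
This rule has the law~\eqref{eq:update}, depends only on the spins in $R$, and is monotone in the configuration.
\end{observation}

\begin{proof}
A trial succeeds with sign $s$ with probability $\frac12e^{-\beta(\Delta-sS_v)}$, which gives~\eqref{eq:update}. Trial $J$ always succeeds, so only the spins in $R$ matter. Finally, raising spins can only help trials of sign $+1$ to succeed, and can only hinder trials of sign $-1$.
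\end{proof}

We write $X^\eta_t$ for the process started from $\eta$, and $X_t^+$ for the all-plus start, all built from the same clocks and trials. Then $\eta\le\eta'$ implies $X_t^\eta\le X_t^{\eta'}$ for all $t$.

\subsection{Dependency sets}

Fix $T>0$, and let $\omega_v$ consist of the rings at $v$ in $[0,T]$ together with their trials. The $\omega_v$ are independent. Start from the set $\{v\}$ at time $T$ and run time backwards. Whenever a vertex of the current set rings, add the read set of that ring. Let $\cA_v$ be the set obtained at time $0$, and let
\[
\cB_v=\bigcup_{w\in N[v]}\cA_w\,.
\]
These sets do not depend on the initial configuration. The explorations look only at vertices that they have already reached. So for each $B\subset V$, the event $\{\cB_v=B\}$ is determined by $\omega_B=(\omega_w)_{w\in B}$. On that event, the restriction of $X_T^\eta$ to $N[v]$ is a function of $\omega_B$ and of the restriction of $\eta$ to $B$.

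\begin{lemma}\label{lem:size}
There is $c_0=c_0(b,T)\in(0,1)$ such that, with $\lambda=\frac{c_0}{4(\Delta+1)}$, we have $\E[e^{4\lambda|\cB_v|}]\le2$.
\end{lemma}

\begin{proof}
Choose $u_0\in(0,\log2]$ with $\exp(2b(e^{u_0}-1))\le1+\frac12e^{-2b}$. Let $\alpha=\P(A_1=\emptyset)\ge e^{-2b}$. The size $|A_1|$ is binomial with mean at most $2b$, so $\E[e^{u_0|A_1|}]\le1+\frac\alpha2$. Hence $\E[e^{u_0|A_1|};A_1\neq\emptyset]\le1-\frac\alpha2$, and
\[
\E[e^{u_0|R|}]\le\sum_{j\ge0}\alpha\Big(1-\frac\alpha2\Big)^j=2\,.
\]
By convexity, $\E[e^{u|R|}]\le1+u/u_0$ for $0\le u\le u_0$.

Let $N_r$ be the size of the explored set from $v$ after time $r$ of the backward exploration. It jumps at rate at most $N_r$, by at most the size of an independent read set. With $u(r)=u_0e^{-r/u_0}$, the drift of $e^{u(r)N_r}$ is at most
\[
e^{u(r)N_r}N_r\Big(u'(r)+\frac{u(r)}{u_0}\Big)=0\,.
\]
Thus $\E[e^{c_0|\cA_v|}]\le e^{u_0}\le2$ for $c_0=u(T)$. Since $|\cB_v|\le\sum_{w\in N[v]}|\cA_w|$, convexity gives $\E[e^{c_0|\cB_v|/(\Delta+1)}]\le2$.
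\end{proof}

\subsection{Local averages fall to the mean-field value}

\begin{lemma}\label{lem:fall}
For every $a\in(m_*(b),1)$ there are $T,C,c>0$, depending only on $a$ and $b$, such that for all large $\Delta$,
\[
\P\big(S_v(X^+_T)>a\Delta\big)\le Ce^{-c\sqrt\Delta}\,.
\]
\end{lemma}

\begin{proof}
Let $a_1=\frac12(a+m_*(b))$, let $\gamma=\min_{m\in[a_1,1]}(m-\tanh(bm))>0$, and set $T=2/\gamma$. Let $f=S_v/\Delta$. By transitivity, $m(t):=\E[X^+_t(v)]$ equals $\E[f(X_t^+)]$.

We first show that $f(X_t^+)$ is concentrated. For a function $g$, let $\delta_x(g)=\max_\sigma|g(\sigma^{x,+})-g(\sigma^{x,-})|$. Consider two copies of the process whose initial states differ only at $x$, and let $d_w(t)$ be the probability that they disagree at $w$. Raising one neighbor changes the probability in~\eqref{eq:update} by at most $\beta$, so $d_w'\le\beta\sum_{z\sim w}d_z$. If $\mathsf A$ is the adjacency matrix of $G$, it follows that $\delta(P_tf)\le e^{t\beta\mathsf A}\delta(f)$ coordinatewise. The matrix $\beta\mathsf A$ has norm at most $b$ on both $\ell^2$ and $\ell^\infty$, and $\delta(f)=\frac2\Delta\one_{N(v)}$. So for $t\le T$,
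\[
\max_x\delta_x(P_tf)\le\frac{2e^{bT}}\Delta\,,\qquad\sum_x\delta_x(P_tf)^2\le\frac{4e^{2bT}}\Delta\,.
\]
Fix $t\le T$, and let $g_r=P_{t-r}f$ and $\theta=\pm\sqrt\Delta$. For large $\Delta$ we have $|\theta|\,\delta_x(g_r)\le1$. Using $(\partial_r+\cL)g_r=0$, and $e^y-1-y\le y^2$ for $|y|\le1$, we get
\[
(\partial_r+\cL)\,e^{\theta g_r}\le e^{\theta g_r}\,\theta^2\sum_x\delta_x(g_r)^2\le4e^{2bT}e^{\theta g_r}.
\]
Integrating over $r\in[0,t]$ for both signs of $\theta$ yields
\begin{equation}\label{eq:concentration}
\E\Big[e^{\sqrt\Delta\,|f(X_t^+)-m(t)|}\Big]\le C:=2\exp(4Te^{2bT})\,.
\end{equation}

Next, $m'(t)=-m(t)+\E[\tanh(\beta\Delta f(X_t^+))]$. By~\eqref{eq:concentration}, whenever $t\le T$ and $m(t)\ge a_1$,
\[
m'(t)\le-m(t)+\tanh(bm(t))+\frac{bC}{\sqrt\Delta}\le-\frac\gamma2
\]
for large $\Delta$. Hence $m(T)\le a_1$. The lemma follows from~\eqref{eq:concentration} and Markov's inequality, with $c=a-a_1$.
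\end{proof}

\section{Domination after a bounded time}

We now prove Theorem~\ref{thm:domination}. We use the FKG inequality in the following form. If $\mu$ is a ferromagnetic Ising measure and $d\mu'/d\mu$ is increasing, then $\mu'\succeq\mu$; if it is decreasing, then $\mu'\preceq\mu$.

Given $b$ and $\epsilon$, set
\[
a=\min\Big\{m_*(b)+\frac\epsilon{2b}\,,\ \frac{1+m_*(b)}2\Big\}.
\]
Take $T$ from Lemma~\ref{lem:fall}, then $\lambda$ from Lemma~\ref{lem:size}, and let $\kappa=\lambda^2/8$. Throughout, $\Delta$ is large in terms of $b$ and $\epsilon$.

\subsection{Lowering the initial law}

Call $v$ \emph{hot} in $\sigma$ if $\sigma_v=+1$ and $S_v(\sigma)>a\Delta$. Define
\begin{equation}\label{eq:W}
W(\sigma)=e^{-2b\,\#\{v\text{ hot in }\sigma\}}\,(1-\kappa)^{\#\{v:\,\sigma_v=-1\}}\,,
\end{equation}
and let $\rho$ be the probability measure proportional to $W\pi_\beta$.

\begin{lemma}\label{lem:lower}
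Under~\eqref{eq:condition}, we have $\rho\preceq\pi_{\beta',h}$.
\end{lemma}

\begin{proof}
The density $d\rho/d\pi_{\beta',h}$ is proportional to $W\exp((\beta-\beta')\sum\sigma_v\sigma_w-hM)$. We check that it is decreasing. Raise the spin at $x$ from $-1$ to $+1$. Every hot vertex stays hot, and $x$ becomes hot if $S_x>a\Delta$. For large $\Delta$ we have $-\log(1-\kappa)\le\epsilon$, so the logarithm of the density changes by at most
\[
2(\beta-\beta')S_x-2h+\epsilon-2b\,\one\{S_x>a\Delta\}\,.
\]
If $S_x>a\Delta$, this is negative because $(\beta-\beta')S_x\le b$ and $h\ge\epsilon$. If $S_x\le a\Delta$, then
\[
2(\beta-\beta')S_x\le2(\beta-\beta')\Delta\,m_*(b)+\epsilon\le2h-\epsilon\,,
\]
so it is again at most zero.
\end{proof}

The function $W$ is far from increasing. The main step is that $P_TW$ is increasing, with a margin.

\begin{prop}\label{prop:increasing}
For every configuration $\eta$ and every vertex $x$,
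\[
P_TW(\eta^{x,+})\ge\Big(1+\frac{\kappa e^{-T}}4\Big)\,P_TW(\eta^{x,-})\,.
\]
\end{prop}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:domination}, assuming Proposition~\ref{prop:increasing}}}]
Define $h_*>0$ by $e^{2h_*}=1+\kappa e^{-T}/4$. By reversibility, the density of $\rho P_T$ with respect to $\pi_\beta$ is proportional to $P_TW$. Its density with respect to $\pi_{\beta,h_*}$ is therefore proportional to $e^{-h_*M}P_TW$, which is increasing by Proposition~\ref{prop:increasing}. Hence $\rho P_T\succeq\pi_{\beta,h_*}$. By Lemma~\ref{lem:lower} and monotonicity of the dynamics, $\pi_{\beta',h}P_T\succeq\rho P_T$.
\end{proof}

\subsection{Conditioning on the absence of flags}

Add to each $\omega_v$ two independent coins $\xi_v,\zeta_v\in\{0,1\}$, with $\P(\xi_v=1)=1-e^{-2b}$ and $\P(\zeta_v=1)=\kappa$.

\begin{definition}
A vertex $v$ is \emph{flagged for $\eta$} if one of the following holds:
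\begin{enumerate}
\item[(i)] $v$ is hot in $X_T^\eta$ and $\xi_v=1$;
\item[(ii)] $X_T^\eta(v)=-1$ and $\zeta_v=1$.
\end{enumerate}
Let $\cG(\eta)$ be the event that no vertex is flagged for $\eta$.
\end{definition}

Averaging over the coins and comparing with~\eqref{eq:W} gives
\begin{equation}\label{eq:G}
\P(\cG(\eta))=P_TW(\eta)\,.
\end{equation}
This probability is typically exponentially small in $|V|$. Still, conditioning on $\cG(\eta)$ has little effect on local events. We include the short proof of the version of the local lemma that shows this; compare~\cite{HSS}.

\begin{lemma}\label{lem:LLL}
Let $(\omega_v)_{v\in V}$ be independent, and let $(E_i)$ be a finite family of events, where $E_i$ is determined by $\omega_{B_i}$ and $B_i\ne\emptyset$. Suppose that for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:LLL}
\sum_{i:\,w\in B_i}\P(E_i)\,e^{\lambda|B_i|}\le\frac\lambda2\qquad\text{for all }w\in V\,.
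\end{equation}
Then $\P(\bigcap_iE_i^c)>0$, and $\P(A\mid\bigcap_iE_i^c)\le e^{\lambda|B|}\,\P(A)$ for every event $A$ determined by $\omega_B$.
\end{lemma}

\begin{proof}
Let $y_i=\P(E_i)e^{\lambda|B_i|}\le\frac12$. For a set of indices $I$, let $F_I=\bigcap_{i\in I}E_i^c$. We prove both claims for $F_I$ by induction on $|I|$; the empty set is trivial. The induction hypothesis gives $\P(E_i\mid F_K)\le y_i$ for every proper subset $K$ of $I$ and every $i$. In particular $\P(F_I)>0$.

Let $I_1=\{i\in I:B_i\cap B\ne\emptyset\}$ and $I_2=I\setminus I_1$. Adding the indices of $I_1$ one at a time, and using $1-y\ge e^{-2y}$ on $[0,\frac12]$ and~\eqref{eq:LLL}, we get
\[
\P(F_{I_1}\mid F_{I_2})\ge\prod_{i\in I_1}(1-y_i)\ge e^{-\lambda|B|}.
\]
Since $A$ is independent of $F_{I_2}$, we conclude that $\P(A\mid F_I)\le\P(A)/\P(F_{I_1}\mid F_{I_2})\le e^{\lambda|B|}\P(A)$.
\end{proof}

Let $H_v=\{S_v(X^+_T)>a\Delta\}$. By monotonicity, $H_v$ occurs whenever $v$ is hot in $X^\eta_T$ for some $\eta$.

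\begin{lemma}\label{lem:sums}
For every vertex $w$,
\begin{align}
\sum_v\E\big[e^{\lambda|\cB_v|};\ w\in\cB_v,\ H_v\big]&\le\frac{\kappa e^{-T}}4\,,\label{eq:hot-sum}\\
\sum_v\E\big[e^{\lambda|\cB_v|};\ w\in\cB_v,\ \zeta_v=1\big]&\le\frac\lambda4\,.\label{eq:coin-sum}
\end{align}
\end{lemma}

\begin{proof}
In both sums, the summand is unchanged when an automorphism of $G$ is applied to the pair $(v,w)$. Since $G$ is finite and transitive, the sum over $v$ with $w$ fixed equals the sum over $w$ with $v$ fixed. Note also that $|\cB_v|\le\lambda^{-1}e^{\lambda|\cB_v|}$.

By Cauchy--Schwarz and Lemma~\ref{lem:size}, the left side of~\eqref{eq:hot-sum} is
\[
\E\big[|\cB_v|e^{\lambda|\cB_v|};H_v\big]\le\lambda^{-1}\sqrt{2\,\P(H_v)}\,.
\]
By Lemma~\ref{lem:fall} this is $e^{-\Omega(\sqrt\Delta)}$, while $\kappa$ is of order $\Delta^{-2}$. So~\eqref{eq:hot-sum} holds for large $\Delta$. The coin $\zeta_v$ is independent of $\cB_v$, so the left side of~\eqref{eq:coin-sum} is $\kappa\,\E[|\cB_v|e^{\lambda|\cB_v|}]\le2\kappa/\lambda=\lambda/4$.
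\end{proof}

\begin{lemma}\label{lem:conditioned}
For every $\eta$, every $B\subset V$ and every event $A$ determined by $\omega_B$,
\[
\P(A\cap\cG(\eta))\le e^{\lambda|B|}\,\P(A)\,\P(\cG(\eta))\,.
\]
\end{lemma}

\begin{proof}
For $v\in B'\subset V$, let $E_{v,B'}$ be the event that $\cB_v=B'$ and $v$ is flagged for $\eta$. It is determined by $\omega_{B'}$, and $\cG(\eta)$ is the event that none of the $E_{v,B'}$ occurs. If $v$ is flagged, then $H_v$ occurs or $\zeta_v=1$. So the left side of~\eqref{eq:LLL} is at most the sum of the left sides of~\eqref{eq:hot-sum} and~\eqref{eq:coin-sum}. That sum is at most $\lambda/2$, and Lemma~\ref{lem:LLL} applies.
\end{proof}

\subsection{The effect of raising one spin}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:increasing}}}]
Let $Y\le Y'$ be the configurations at time $T$ started from $\eta^{x,-}$ and $\eta^{x,+}$. Let $\cG=\cG(\eta^{x,-})$ and $\cG'=\cG(\eta^{x,+})$, and set $g=\kappa e^{-T}/2$. We bound the two differences between these events.

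\smallskip\noindent\emph{Raising $x$ rarely creates a flag.} On $\cG\setminus\cG'$, some vertex $v$ is flagged for $\eta^{x,+}$ but not for $\eta^{x,-}$. Then $Y$ and $Y'$ differ on $N[v]$, so $x\in\cB_v$. The flag is not of type (ii), because $Y'(v)=-1$ implies $Y(v)=-1$. So $v$ is hot in $Y'$, and $H_v$ occurs. The event $\{\cB_v=B\}\cap H_v$ is determined by $\omega_B$. By Lemma~\ref{lem:conditioned} and~\eqref{eq:hot-sum},
\begin{equation}\label{eq:loss}
\P(\cG\setminus\cG')\le\P(\cG)\sum_v\sum_{B\ni x}e^{\lambda|B|}\,\P(\cB_v=B,\,H_v)\le\frac g2\,\P(\cG)\,.
\end{equation}

\smallskip\noindent\emph{Raising $x$ more often removes one.} Let $U$ be the event that the clock at $x$ does not ring in $[0,T]$. By Lemma~\ref{lem:conditioned} with $B=\{x\}$,
\[
\P(U^c\mid\cG')\le e^\lambda(1-e^{-T})\le1-\tfrac12e^{-T}
\]
for large $\Delta$. On $U$ we have $Y'(x)=+1$, so the event $\cG'\cap U$ does not depend on the coin $\zeta_x$. On $U$ we also have $Y(x)=-1$, so $\cG$ fails if $\zeta_x=1$. Therefore
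\begin{equation}\label{eq:gain}
\P(\cG'\setminus\cG)\ge\P(\cG'\cap U\cap\{\zeta_x=1\})=\kappa\,\P(\cG'\cap U)\ge g\,\P(\cG')\,.
\end{equation}

\smallskip
Subtracting~\eqref{eq:loss} from~\eqref{eq:gain} gives $\P(\cG')-\P(\cG)\ge g\,\P(\cG')-\frac g2\P(\cG)$. Hence
\[
\P(\cG')\ge\frac{1-g/2}{1-g}\,\P(\cG)\ge\Big(1+\frac g2\Big)\P(\cG)\,.
\]
By~\eqref{eq:G}, this is the claim.
\end{proof}

\section{Proofs of the phase ordering theorems}

We use the following standard facts about a lattice; see~\cite{FV} and~\cite[Chapters I, III and IV]{Liggett}. For $h>0$ the Gibbs measure $\pi_{\beta,h}$ is unique, it is the weak limit of the corresponding measures on tori, and it dominates the zero-field plus phase $\pi^+$. The measure $\pi^+$ is invariant for the dynamics, and it is the limit of the dynamics started from all plus. Finally, at any fixed time, the dynamics on tori converges to the infinite-volume dynamics if the initial laws converge.

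\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:gibbs}}}]
For large $n$, the quotient of the lattice by $n\Z^d$ is a finite vertex-transitive graph of degree $\Delta$. Apply Theorem~\ref{thm:domination} to it and let $n\to\infty$. Since $h_*$ does not depend on $n$, on the infinite lattice we get
\[
\pi_{\beta',h}P_T\succeq\pi_{\beta,h_*}\succeq\pi^+\,.
\]
As $\pi^+$ is invariant and the dynamics is monotone, $\pi_{\beta',h}P_t\succeq\pi^+$ for all $t\ge T$.

Under the grand coupling, both $X_t^{x_0}$ and a stationary copy $X_t^{\pi^+}$ lie below $X^+_t$. Averaged over $x_0$, each has mean spin at least $\pi^+(\sigma_0)$ at every vertex. So each disagrees with $X_t^+$ at a given vertex with probability at most $s(t)/2$. A union bound over $\Lambda$ gives~\eqref{eq:infinite}.
\end{proof}

For the torus we need one further input, the surface-order large deviation bound of~\cite{Pisztora,Bod05}; see~\cite{GSin} for periodic boundary conditions. For $d\ge2$ and $\beta>\beta_c(d)$, there are $\delta,c,C>0$ such that on $\T_n^d$,
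\begin{equation}\label{eq:LD}
\pi_\beta\big(|M|\le\delta n^d\big)\le Ce^{-cn^{d-1}}.
\end{equation}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
We have $\bigotimes\Rad(p)=\pi_{0,h}$ with $h=\artanh(2p-1)$. The assumption on $b$ says that $\tanh(b(2p-1))<2p-1$, so $2p-1>m_*(b)$. Hence
\[
\epsilon:=h-bm_*(b)=\artanh(2p-1)-\artanh(m_*(b))>0\,,
\]
and~\eqref{eq:condition} holds with $\beta'=0$ and $\Delta=2d$. The infinite-volume statement is thus a case of Theorem~\ref{thm:gibbs}.

On the torus we may take $n$ large, by adjusting $C$. Let $\tilde\pi$ be the probability measure proportional to $\min\{1,e^{h_*M}\}\,\pi_\beta$. Its density with respect to $\pi_{\beta,h_*}$ is decreasing. So by Theorem~\ref{thm:domination},
\[
\tilde\pi P_{t-T}\preceq\pi_{0,h}P_t\qquad\text{for all }t\ge T\,.
\]
We claim that $\tilde\pi P_{t-T}$ is close to $\pi_\T^+$. First, $\pi_\T^+=\tilde\pi(\,\cdot\mid M\ge0)$, so
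\[
\|\tilde\pi-\pi^+_\T\|_\tv=\tilde\pi(M<0)\le2\,\pi_\beta(|M|\le\delta n^d)+2e^{-h_*\delta n^d}.
\]
Second, $\pi^+_\T$ is stationary for the chain that rejects moves to $\{M<0\}$. That chain agrees with the true one until its first rejection, and rejections occur at mean rate at most $2n^d\pi_\beta(|M|\le1)$. By~\eqref{eq:LD}, after changing the constants,
\[
\|\tilde\pi P_{t-T}-\pi_\T^+\|_\tv\le C(1+t)e^{-cn^{d-1}}=:r(t)\,.
\]
Let $D(t)=\|\P_+(X_t\in\cdot)-\pi^+_\T\|_\tv$. Averaging over $x_0$ under the grand coupling,
\[
\P(X_t^{x_0}\ne X_t^+)\le\sum_v\Big(\P(X^+_t(v)=+1)-\tilde\pi P_{t-T}(\sigma_v=+1)\Big)\le n^d\big(D(t)+r(t)\big)\,.
\]
The left side of~\eqref{eq:finite} is at most this quantity plus $D(t)$. Changing the constants once more gives~\eqref{eq:finite}.
\end{proof}

\section{No bias is forgotten at an integrable rate}

In this section $d\ge2$ and $\beta>\beta_c(d)$ are arbitrary. Write $\E_q$ for expectation when the dynamics starts from $\bigotimes\Rad(q)$. The next lemma says that a small extra bias has at least the effect of a small shift in time.

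\begin{lemma}\label{lem:cone}
Let $f$ be an increasing local function on $\Z^d$, and let $F(q,t)=\E_q[f(X_t)]$. For $p>\frac12$ and $t_1<t_2$,
\[
\int_{1/2}^p\big(F(q,t_2)-F(q,t_1)\big)\,dq\le\int_{t_1}^{t_2}\big(F(p,t)-F(\tfrac12,t)\big)\,dt\,.
\]
\end{lemma}

\begin{proof}
It suffices to prove this on a torus and pass to the limit. The function $g=P_tf$ is increasing, so $\nabla_xg(\sigma):=g(\sigma^{x,+})-g(\sigma^{x,-})$ is non-negative. All flip rates are at most one, so $\cL g\le\sum_x\nabla_xg$. By Russo's formula,
\[
\partial_tF(q,t)=\E_q[\cL g(X_0)]\le\sum_x\E_q[\nabla_xg(X_0)]=\partial_qF(q,t)\,.
\]
Now integrate over $[\frac12,p]\times[t_1,t_2]$.
\end{proof}

We use two published results. If the initial law is translation invariant, then every weak limit point of the dynamics is a translation-invariant Gibbs measure~\cite{Holley}. Every such measure is a mixture of $\pi^+$ and $\pi^-$~\cite{Bod06,Raoufi}. Let $\mathfrak m=\pi^+(\sigma_0)>0$. By these results, the FKG inequality and spin-flip symmetry,
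\begin{equation}\label{eq:order}
\liminf_{t\to\infty}\E_q[X_t(0)X_t(v)]\ge\mathfrak m^2\qquad\text{for all }q\text{ and all }v\in\Z^d.
\end{equation}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:memory}}}]
Apply Lemma~\ref{lem:cone} to $f=\one\{\sigma_0=\sigma_v=+1\}$, for which
\[
F(q,t)=\tfrac14\big(1+2m_q(t)+\E_q[X_t(0)X_t(v)]\big)\,.
\]
Under the monotone coupling, the processes started from densities $p$ and $\frac12$ disagree at a given vertex with probability $m_p(t)/2$. So $F(p,t)-F(\frac12,t)\le m_p(t)$. Let $t_2\to\infty$. By Fatou's lemma, \eqref{eq:order} and $m_q\ge0$,
\[
\int_{1/2}^p\Big(\frac{1+\mathfrak m^2}4-F(q,t_1)\Big)\,dq\le\int_{t_1}^\infty m_p(t)\,dt\,.
\]
Now let $v\to\infty$ with $t_1$ fixed. Distant spins are asymptotically independent at a fixed time, so $F(q,t_1)\to\frac14(1+m_q(t_1))^2\le\frac14(1+m_p(t_1))^2$. This gives
\[
\frac{2p-1}8\Big(1+\mathfrak m^2-(1+m_p(t_1))^2\Big)\le\int_{t_1}^\infty m_p(t)\,dt\,.
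\]
Suppose that $m_p$ were integrable. Then we could let $t_1\to\infty$ along a sequence on which $m_p(t_1)\to0$, and obtain $(2p-1)\mathfrak m^2\le0$. This is a contradiction.
\end{proof}

\end{document}
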